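\documentclass[twocolumn,aps,prb,amsmath,amssymb]{revtex4}
\begin{document}
\title{Stability of dimensional reduction in the random field O($N$) model\\
between four and six dimensions: $1/N$ correction and resummation of high-rank anisotropies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the eigenvalue $\Lambda_p$ of the random anisotropy $(1-z)^p$ at the dimensional-reduction fixed point of the random field O($N$) model. For all $4<d<6$ we find $\Lambda_p=(d-4)(1-p)+2p^2\eta+{\rm O}(N^{-2})$. We then sum the leading powers of $p$ at every order in $1/N$ by a saddle-point method. At large $N$, the anisotropies with $p\ge3/2$ and $p/N<1/2$ are irrelevant in the whole range of dimensions. The resummed eigenvalue vanishes exactly at $p/N=1/2$ to all orders in $d-4$. In five dimensions this zero is absent, and the eigenvalue is negative until it reaches a branch point. In $6-\bar\epsilon$ dimensions the resummation is done in closed form for every $N$, including the Ising case. The instability suggested by the two-loop formula at $p\sim\bar\epsilon^{\,-2}$ does not occur, and $\Lambda_p$ is negative up to a branch point at $p\sim\bar\epsilon^{\,-3}$. The results agree with the two-loop calculations at both ends of the interval.
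\end{abstract}

\maketitle

\section{Introduction}

Perturbation theory predicts that the random field O($N$) model in $d$ dimensions has the critical exponents of the pure model in $d-2$ dimensions.\cite{PS} This dimensional reduction is known to fail for the three-dimensional Ising model.\cite{IBK} To find where it holds, one has to examine the stability of the corresponding fixed point.

The dangerous perturbations are random anisotropies. They appear in the replica action as $(1-z)^p$, where $z$ is the scalar product of two replica spins. We denote their eigenvalues by $\Lambda_p$. Fisher found that $\Lambda_p$ is positive for large $p$ in $4+\epsilon$ dimensions.\cite{Fi} Feldman found a growth proportional to $p^2\bar\epsilon^{\,2}$ in $6-\bar\epsilon$ dimensions. He argued that operators with $p\gtrsim\bar\epsilon^{\,-2}$ are relevant, while noting that a firm conclusion needs all orders in $\bar\epsilon$.\cite{Fe}

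Tarjus and Tissier found, with a truncated nonperturbative renormalization group, that dimensional reduction survives in a region of the $(d,N)$ plane.\cite{TT} In their picture, the zero of $\Lambda_p$ at large $p$ gives the order of a weak singularity of the fixed point, called a subcusp. This order is about $N/2$ near four dimensions, and it was estimated to grow as $\bar\epsilon^{\,-2}$ near six.\cite{TT2,TT3} Sakamoto, Mukaida, and Itoi\cite{SMI} solved the eigenvalue problem of the two-loop renormalization group\cite{DW,TT2} in a double expansion in $1/N$ and $\epsilon$. They showed that the fixed point has only one unstable direction for large $N$. Baczyk {\it et al.} later determined the value of $N$ at which this stability is lost, again to two loops.\cite{BTTB}

More recently, Kaviraj, Rychkov, and Trevisani classified the perturbations of the Ising model near six dimensions. They argued that level repulsion keeps the operators with large $p$ irrelevant.\cite{KRT,Ry} Tarjus, Tissier, and Balog compared this work with the functional approach.\cite{TTB} To our knowledge, two problems have remained. First, away from the two ends of the interval $4<d<6$, the eigenvalues are known only at $N=\infty$ or in truncations. Second, the statements about large $p$ rest on a few orders of an expansion that is not uniform in $p$.

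In this paper, we treat both problems. We express $\Lambda_p$ through the moments of the local response of the ground state, and we obtain the following results.

(i) The complete $1/N$ correction to $\Lambda_p$ is given by Eq.~(\ref{main1}) for every $4<d<6$.

(ii) For $p=\kappa N$, we have $\Lambda_p=N\lambda(\kappa)+{\rm O}(1)$, with $\lambda$ given by Eqs.~(\ref{F}) and (\ref{main2}). This function is negative for $0<\kappa<1/2$ in every dimension $4<d<6$.

(iii) The equality $\lambda(1/2)=0$ is exact in an interval of dimensions above four. In $d=5$, the function $\lambda$ has no positive zero on its real branch.

(iv) Near six dimensions, for any $N\ge1$, the resummed eigenvalue is given by Eq.~(\ref{main3}). It has no zero at $p\sim\bar\epsilon^{\,-2}$.

Two ideas are borrowed from other work. One is the relation between disorder moments and operator dimensions, familiar from multifractals.\cite{DL} Moments of the connected correlation function of the random field Ising model were studied by Parisi and Sourlas.\cite{PS2} The other is the saddle-point evaluation of the dimensions of large operators on a cylinder, developed for operators of large charge in pure systems.\cite{AOR,BCMR,GH} All our results are statements about the $1/N$ and $\bar\epsilon$ expansions and their resummations. As usual in these expansions, the ground state is followed as a smooth function of the random field.

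Section~\ref{review} defines the model and quotes the known eigenvalues. Section~\ref{response} relates them to the linear response. In Sec.~\ref{first} we calculate the $1/N$ correction, and in Sec.~\ref{double} we take the large-$N$ limit at fixed $p/N$. Section~\ref{six} treats finite $N$ near six dimensions. Section~\ref{disc} discusses the results and their limits.

\section{Eigenvalues near four and six dimensions}
\label{review}

\subsection{Model}

We consider an $N$-component field $\phi(x)$ with the constraint $\phi(x)^2=Nb$ and the energy
\begin{equation}
H=\int d^dx\Bigl[\frac12(\nabla\phi)^2-(h+j)\cdot\phi\Bigr].
\end{equation}
The components of $h$ are independent Gaussian white noises of unit variance, and $j$ is an external source. The short-distance cutoff is the unit of length. The parameter $b$ is the inverse strength of the disorder for the unit spin $S=\phi/\sqrt{Nb}$. At zero temperature,
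\begin{equation}
K\phi=h+j,\qquad K=-\nabla^2+\sigma(x),
\label{eom}
\end{equation}
where the Lagrange multiplier $\sigma$ enforces the constraint.

A general random anisotropy is a random potential $U(x,S)$ with covariance $R(S\cdot S')\delta(x-x')$. We consider the deviation
\begin{equation}
\delta R(z)=g_p(1-z)^p .
\label{pert}
\end{equation}
The linearized renormalization group is triangular in powers of $1-z$. The amplitude of the leading power scales as $g_pL^{\Lambda_p}$ at length $L$, so that $\Lambda_p<0$ means irrelevance. The admissible exponents are $p=3/2$, which is the cusp, and $p\ge2$.\cite{SMI}

For integer $p$, the dimension $\Delta$ used in Ref.~\onlinecite{KRT} includes additional powers of the temperature, and it equals $d-\Lambda_p+2(p-2)$. For $p\ge2$, therefore, $\Lambda_p<0$ also implies $\Delta>d$.

\subsection{Two-loop results}

In $d=4+\epsilon$, the indicial equation of Ref.~\onlinecite{SMI}, whose exponent is $\alpha=p-1$, gives
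\begin{equation}
\Lambda_p=\epsilon(1-p)+\frac{2\epsilon(1-\epsilon)p^2}{N}+\cdots .
\label{known1}
\end{equation}
The higher-order indicial equation of the same paper gives, for $p=\kappa N$ and $N\to\infty$,
\begin{equation}
\frac{\Lambda_p}{N}=\epsilon\bigl[-\kappa+2(1-\epsilon)\kappa^2+4\epsilon\kappa^3\bigr]+{\rm O}(\epsilon^3).
\label{known2}
\end{equation}
In $d=6-\bar\epsilon$, Feldman's result\cite{Fe} reads
\begin{equation}
\Lambda_p=(d-4)(1-p)+\frac{(N+8)p^2-6p}{(N+8)^2}\,\bar\epsilon^{\,2}+{\rm O}(\bar\epsilon^{\,3}).
\label{known3}
\end{equation}
The truncated expression vanishes at $p\simeq2(N+8)/\bar\epsilon^{\,2}$. We use these three formulas only as checks.

\section{Eigenvalues and the linear response}
\label{response}

Consider the disordered side of the transition, with a large correlation length $L=e^\ell$. Take two copies with the same disorder and with sources $j_1=0$ and $j_2=\delta\,{\bf e}f(x)$. Here ${\bf e}$ is a unit vector, and $f$ is a smooth positive profile of height one and width $L$. For small $\delta$ we have $\phi_2-\phi_1=\delta\,\xi$, where
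\begin{equation}
K\xi+\chi\phi={\bf e}f,\qquad \phi\cdot\xi=0,
\label{lin}
\end{equation}
and $\chi$ is the response of $\sigma$.

To first order in $g_p$, the covariance of the two ground-state energies changes by $\int d^dx\,\overline{\delta R(S_1\cdot S_2)}$. The terms in which both potentials act on the same copy contain only $\delta R(1)$ and $\delta R'(1)$, which vanish for $p>1$. Since $1-S_1\cdot S_2=\delta^2\xi^2/(2Nb)$, the leading term is proportional to
\begin{equation}
g_p\,|\delta|^{2p}L^d\,\overline{|\xi(0)|^{2p}} .
\end{equation}
At the dimensional-reduction fixed point, energies scale as $L^2$, and the source enters through $\delta L^{(d-\eta)/2}$. The same term must then be proportional to $L^4g_pL^{\Lambda_p}|\delta L^{(d-\eta)/2}|^{2p}$. Hence
\begin{equation}
\overline{|\xi(0)|^{2p}}\sim L^{\Lambda_p-(d-4)+p(d-\eta)} .
\label{moment}
\end{equation}
The mean response scales as $|\bar\xi|\sim L^{2-\eta}$. Thus we can also write
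\begin{eqnarray}
&&\overline{|\xi(0)|^{2p}}\big/|\bar\xi(0)|^{2p}\sim L^{\tau_p},\nonumber\\
&&\Lambda_p=(d-4)(1-p)-p\eta+\tau_p .
\label{tau}
\end{eqnarray}
These relations do not require an integer $p$.

\section{$1/N$ correction in any dimension}
\label{first}

\subsection{Fluctuation of the Lagrange multiplier}

Only momenta $1/L\ll q\ll1$ contribute to the coefficient of $\ell$. At $N=\infty$, the field is $\phi_0=Gh$ with $G=1/q^2$, and its correlation function is $1/q^4$. Put $\mu=d/2$ and $\int_k=\int d^dk/(2\pi)^d$. We need two integrals, both convergent for $4<d<6$:
\begin{eqnarray}
\Pi(q)&=&\int_k\frac1{k^2|k+q|^4}=B\,q^{d-6},\\
\Pi_2(q)&=&\int_k\frac1{k^4|k+q|^4}=(6-d)B\,q^{d-8},\\
B&=&\frac{\Gamma(\mu-1)\Gamma(\mu-2)\Gamma(3-\mu)}{(4\pi)^\mu\,\Gamma(2\mu-3)} .
\end{eqnarray}
We insert $\phi=\phi_0-G(\sigma\phi_0)+\cdots$ into the constraint. At leading order, this gives $2N\Pi\sigma=\phi_0^2-\overline{\phi_0^2}$. The right-hand side has the correlation function $2N\Pi_2$, so that of $\sigma$ is
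\begin{equation}
D(q)=\frac{\Pi_2(q)}{2N\Pi(q)^2}.
\end{equation}
It follows that
\begin{equation}
\int_q\frac{D(q)}{q^4}=\eta\,\ell,
\label{basic}
\end{equation}
with
\begin{equation}
\eta=\frac1N\,\frac{4(3-\mu)\Gamma(2\mu-4)}{\Gamma(3-\mu)\Gamma(\mu-2)^2\Gamma(\mu)} .
\label{eta}
\end{equation}
We have used the symbol $\eta$ because Eq.~(\ref{eta}) is precisely the anomalous dimension of the pure model in $d-2$ dimensions at order $1/N$.\cite{Ma}

\subsection{Eigenvalues}

Write $\xi=\bar\xi+\xi'$, where $\bar\xi$ is the exact mean. It can be treated as a constant at the momenta of interest. Equation~(\ref{lin}) gives
\begin{equation}
\xi'=-(G\sigma)\bar\xi-G(\chi\phi_0)+\cdots,\qquad
N\Pi\chi=\phi_0\cdot\bar\xi .
\end{equation}
The first term of $\xi'$ is parallel to $\bar\xi$, and its mean square is $\eta\ell\,\bar\xi^{\,2}$ by Eq.~(\ref{basic}). Each component of the second term is of order $1/N$. At order $1/N$, this term therefore contributes only through the sum of its $N$ squared components. That sum is
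\begin{equation}
N\bar\xi^{\,2}\int_q\frac{1}{N^2\Pi(q)^2q^4}\int_k\frac1{k^4|k+q|^4}=2\eta\ell\,\bar\xi^{\,2}.
\end{equation}
The other Wick contractions have no index loop and are ${\rm O}(N^{-2})$. Thus
\begin{equation}
\overline{\xi'^2}=3\eta\ell\,\bar\xi^{\,2},\qquad
\overline{(\bar\xi\cdot\xi')^2}=\eta\ell\,|\bar\xi|^4 .
\end{equation}
The three-point function of $\sigma$ is ${\rm O}(N^{-2})$, and so are all the remaining moments of $\bar\xi\cdot\xi'$ and $\xi'^2$. Expanding $(\bar\xi^{\,2}+2\bar\xi\cdot\xi'+\xi'^2)^p$, we find
\begin{equation}
\tau_p=[3p+2p(p-1)]\eta+{\rm O}(N^{-2}).
\end{equation}
Equation~(\ref{tau}) now gives, for fixed $p$ and $4<d<6$,
\begin{equation}
\Lambda_p=(d-4)(1-p)+2p^2\eta+{\rm O}(N^{-2}).
\label{main1}
\end{equation}

Near four dimensions $N\eta=\epsilon-\epsilon^2+\epsilon^3/2+\cdots$, and we recover Eq.~(\ref{known1}). Near six dimensions $N\eta=\bar\epsilon^{\,2}/2+\cdots$, and we recover Eq.~(\ref{known3}) at order $1/N$. In $d=5$ we have $N\eta=8/(3\pi^2)$, and the two leading eigenvalues are
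\begin{equation}
\Lambda_{3/2}=-\frac12+\frac{12}{\pi^2N},\qquad
\Lambda_2=-1+\frac{64}{3\pi^2N}.
\end{equation}

The other local perturbations follow from power counting at $N=\infty$. A term with $k$ replica sums, $n$ factors $\phi_\alpha\cdot\phi_\beta$, $n_\sigma$ factors $\sigma$, and $n_\partial$ derivatives has the eigenvalue
$$
d-2k-n(d-4)-2n_\sigma-n_\partial .
$$
For $k=1$, the only nontrivial relevant term is $\sigma$, which changes $b$. For $k=2$, the eigenvalue is negative except for a constant and for the variance of $h$, which can be absorbed into $b$. For $k\ge3$ it is negative, since $d<6$. Therefore, the fixed point has one unstable direction at every finite order in $1/N$. However, the two terms of Eq.~(\ref{main1}) are comparable for $p\sim N$, and there all orders are needed.

\section{Large-$N$ limit at fixed $p/N$}
\label{double}

\subsection{Effective action}

We change the integration variables from $h$ to $(\phi,\sigma)$ by Eq.~(\ref{eom}). The weight becomes
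\begin{equation}
(\det K)^N\det M\;e^{-\frac12\int(K\phi)^2}\prod_x\delta(\phi^2-Nb),
\end{equation}
where $M(x,y)=K^{-1}(x,y)\,\phi(x)\cdot\phi(y)$. Apart from a constant, $\ln\det M$ is of order $N^0$. The solution of Eq.~(\ref{lin}) is
\begin{equation}
\xi={\bf e}\,u-K^{-1}\phi\,M^{-1}(\phi\cdot{\bf e})u,\qquad u=K^{-1}f .
\end{equation}
The components of the second term are ${\rm O}(1/N)$, so that $\xi^2=u^2[1+{\rm O}(1/N)]$. For $p=\kappa N$, this term changes $\ln|\xi|^{2p}$ only at order $N^0$.

We represent the constraint by an integral over an imaginary field $\rho$, and integrate out $\phi$. To leading order in the exponent,
\begin{eqnarray}
\overline{|\xi(0)|^{2p}}&\simeq&\int{\cal D}\sigma{\cal D}\rho\;
e^{N\{2\kappa\ln u(0)-{\cal S}[\sigma,\rho]\}},\label{int}\\
{\cal S}&=&\frac12{\rm Tr}\ln(K^2+\rho)-{\rm Tr}\ln K-\frac b2\int\rho .\nonumber
\end{eqnarray}
The saddle-point expansion gives
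\begin{equation}
\Lambda_p=N\lambda(\kappa)+{\rm O}(1).
\label{scaling}
\end{equation}
By Eq.~(\ref{moment}), the saddle value of the braces in Eq.~(\ref{int}) is $(\lambda+\kappa d)\ell+{\rm O}(1)$. The coefficient of $\kappa^{n+1}$ in $\lambda$ is the coefficient of $p^{n+1}/N^n$ in $\Lambda_p$.

\subsection{An upper bound}

The action is concave in real $\rho$. Hence the integral along the imaginary direction selects ${\cal S}_*[\sigma]=\max_\rho{\cal S}$, and any trial $\rho$ gives a lower bound on ${\cal S}_*$. The choice $\rho=0$ gives ${\cal S}_*\ge0$. With a lattice cutoff, the choice $\rho(x)=\delta_{x,0}/b$ gives
\begin{equation}
{\cal S}_*\ge\frac12\ln\Bigl[1+\frac{K^{-2}(0,0)}b\Bigr]-\frac12 .
\end{equation}
The Schwarz inequality gives $u(0)^2\le K^{-2}(0,0)\sum_xf(x)^2$, and $\sum_xf^2\sim L^d$. We obtain
\begin{equation}
\ln u(0)\le{\cal S}_*+\frac d2\,\ell+{\rm O}(1).
\end{equation}
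For $0\le\kappa\le1/2$, the braces in Eq.~(\ref{int}) are then at most $\kappa d\ell+{\rm O}(1)$ for every $\sigma$. Therefore,
\begin{equation}
\lambda(\kappa)\le0\qquad(0\le\kappa\le1/2).
\label{bound}
\end{equation}
This bound does not depend on the form of the saddle point.

\subsection{Scale-invariant saddle point}

In the region $1\ll r=|x|\ll L$, the saddle-point equations are invariant under rotations and dilatations. The solution that grows out of $\sigma=\rho=0$ at $\kappa=0$ has the same symmetry,
\begin{equation}
\sigma=\frac s{r^2},\qquad\rho=\frac t{r^4}.
\end{equation}
We expand in spherical harmonics $Y_l$, whose multiplicity is
$$
n_l=\frac{(2l+d-2)\Gamma(l+d-2)}{l!\,\Gamma(d-1)},
$$
and define
\begin{eqnarray}
&&\nu_l=l+\mu-1,\qquad c_l=\nu_l(\nu_l^2-1),\nonumber\\
&&m_l=\sqrt{\nu_l^2+s},\qquad v_l=m_l^2-1 .
\end{eqnarray}
We use $m\equiv m_0$ as the variable in place of $s$. The regular solution of $Ku=0$ is $r^{m-\nu_0}$, and $u\sim L^2$ at $r\sim L$. Thus
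\begin{equation}
\ln u(0)=(\mu+1-m)\ell+{\rm O}(1).
\label{lnu}
\end{equation}

Next we calculate the part of ${\cal S}$ proportional to $\ell$. On the cylinder with coordinate $\tau=\ln r$, we have $r^{\mu+1}Kr^{1-\mu}=-\partial_\tau^2+m_l^2$. Hence ${\rm Tr}\ln K=\ell\sum_ln_lm_l$, up to a constant. For $\phi=r^{2-\mu}e^{i\omega\tau}Y_l$, we have
$$
K\phi=r^{-\mu}[m_l^2-(1+i\omega)^2]e^{i\omega\tau}Y_l .
$$
The quadratic form $\int[(K\phi)^2+\rho\phi^2]$ is then diagonal, with the eigenvalues $P_l+t$, where
\begin{equation}
P_l(\omega)=(v_l+\omega^2)^2+4\omega^2 .
\end{equation}
If we factorize $P_l+t=(\omega^2+a_+^2)(\omega^2+a_-^2)$, the integral $\int\frac{d\omega}{2\pi}\ln(P_l+t)$ equals $E_l=a_++a_-$, up to a constant. Explicitly,
\begin{equation}
E_l=\sqrt{2(v_l+2+W_l)},\qquad W_l=\sqrt{v_l^2+t}.
\end{equation}
The constants cancel, because ${\cal S}=0$ at $s=t=0$. Finally, the critical value of $b$ is $\int_qq^{-4}$. In each mode, the last term of ${\cal S}$ thus subtracts $t\int\frac{d\omega}{2\pi}P_l^{-1}|_{s=0}=t/(4c_l)$. We obtain ${\cal S}=\ell F$, with
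\begin{equation}
F(m,t)=\frac12\sum_{l=0}^\infty n_l\Bigl[E_l-2m_l-\frac t{4c_l}\Bigr].
\label{F}
\end{equation}
The summand is ${\rm O}(l^{d-7})$, and the series converges for $d<6$. Together with Eq.~(\ref{lnu}), this gives
\begin{eqnarray}
&&\lambda(\kappa)=2\kappa(1-m)-F(m,t),\nonumber\\
&&\partial_tF=0,\qquad\partial_mF=-2\kappa .
\label{main2}
\end{eqnarray}
The branch that resums the $1/N$ expansion starts from $m=\nu_0$ and $t=0$.

Let us determine the sign of $\lambda$. The function $F$ is strictly concave in $t>-v_0^2$, and
\begin{equation}
\partial_tF=\frac12\sum_l\gamma_l,\qquad
\gamma_l=n_l\Bigl[\frac1{2E_lW_l}-\frac1{4c_l}\Bigr]
\label{gap}
\end{equation}
decreases from $+\infty$ to $-\infty$. Hence there is a unique solution $t(m)$, and $I(m)=F(m,t(m))$ is the maximum over $t$. At $t=0$, we have $E_l=2m_l$ if $m_l\ge1$, and $E_0=2$ if $m<1$. It follows that
\begin{equation}
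I(m)\ge F(m,0)=\max(1-m,0),
\label{Ibound}
\end{equation}
with equality if and only if $t(m)=0$. In particular $I(1)>0$, since $t(1)>0$.

Now let $0<\kappa<1/2$. For $m>1$, we have $\lambda\le-2\kappa(m-1)$. For $m=1$, we have $\lambda=-I(1)$. For $0\le m<1$, we have $\lambda\le-(1-2\kappa)(1-m)$. In every case,
\begin{equation}
\lambda(\kappa)<0\qquad(0<\kappa<1/2,\ \ 4<d<6).
\end{equation}
We combine this with Eqs.~(\ref{main1}) and (\ref{scaling}) and with $\lambda'(0)=4-d$. For any $4<d<6$ and any $\kappa_0<1/2$, all anisotropies with $3/2\le p\le\kappa_0N$ are irrelevant when $N$ is sufficiently large.

\subsection{The zero at $p/N=1/2$}

It is convenient to write $F=J-m$. The function $J$ depends on $m$ only through $v\equiv v_0=m^2-1$, and the second saddle-point equation becomes
\begin{equation}
\kappa=\frac12-m\,\partial_vJ .
\label{kappa}
\end{equation}
For $m<1$ and $t=0$, we have $J=1$ identically. Any saddle point with $m<1$ and $t=0$ therefore has exactly $\kappa=1/2$ and $\lambda=0$. Conversely, Eq.~(\ref{Ibound}) shows that $\lambda(1/2)=0$ requires such a saddle point. By Eq.~(\ref{gap}), it exists if and only if
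\begin{equation}
\frac1{1-m^2}+\sum_{l\ge1}n_l\Bigl[\frac1{m_lv_l}-\frac1{c_l}\Bigr]
=\frac8{d(d-2)(d-4)}
\label{criterion}
\end{equation}
has a root with $0\le m<1$.

The left-hand side diverges as $m\to1$. At $m=0$ it stays bounded as $d\to4$, while the right-hand side diverges. Thus a root exists in an interval of dimensions above four. On the other hand, the left-hand side always exceeds one. Thus there is no root if $d(d-2)(d-4)\ge8$, and $\lambda(1/2)<0$ for $4.65\le d<6$.

\subsection{Expansion near four dimensions}

For $d=4+\epsilon$, we use the variable $Y=W_0+v$, so that $t=Y(Y-2v)$ and $E_0=\sqrt{4+2Y}$. Both $v$ and $Y$ are of order $\epsilon$. The modes with $l\ge1$ contribute to $F$ the amount
$$
-\frac{st}{16}\sum_{\nu=2}^\infty\frac{3\nu^2-1}{\nu(\nu^2-1)^2}=-\frac{7st}{128},
$$
up to ${\rm O}(\epsilon^4)$. With $y=1-2\kappa$, the eigenvalue $\lambda$ is the stationary value of
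\begin{eqnarray}
&&y\bigl(\sqrt{1+v}-1\bigr)-\bigl(\sqrt{1+Y/2}-1\bigr)\nonumber\\
&&\quad+\,Y(Y-2v)\Bigl[\frac1{8c_0}+\frac{7(v-\epsilon)}{128}\Bigr]+{\rm O}(\epsilon^4).
\end{eqnarray}
The leading part has a unique, nondegenerate stationary point, $Y=2c_0y$ and $v=c_0(2y-1)$. For bounded $\kappa$ and small $\epsilon$, it continues to a unique solution of the full equations. At $\kappa=1/2$, that solution is the root of Eq.~(\ref{criterion}) with $1-m^2\simeq\epsilon$. The exact zero thus lies on the branch that starts at $\kappa=0$.

Perturbation theory about the leading stationary point gives
$$
\lambda=\frac{c_0}2y(y-1)\Bigl[1-c_0\Bigl(y-\frac14\Bigr)+c_0^2(2y^2-2y+1)+\cdots\Bigr].
$$
Since $c_0=\epsilon+3\epsilon^2/4+\epsilon^3/8$, we find
\begin{equation}
\lambda=\epsilon\kappa(2\kappa-1)\bigl[1+2\epsilon\kappa+\epsilon^2\kappa(8\kappa-1)\bigr]+{\rm O}(\epsilon^4).
\label{threeloop}
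\end{equation}
The first two orders reproduce Eq.~(\ref{known2}), including its cubic term. The third order is a prediction for the three-loop $\beta$ function. As a further check, the coefficient of $\kappa^2$ is $2\epsilon-2\epsilon^2+\epsilon^3$, which agrees with $2N\eta$ from Eq.~(\ref{eta}). The factor $2\kappa-1$ persists at every order. Therefore, the subcusp exponent is $N/2+{\rm O}(1)$ to all orders in $\epsilon$.

\subsection{Five dimensions}

Here we show that, in $d=5$, the function $\lambda$ does not vanish beyond $\kappa=1/2$ either. For $m\ge1$ and $\kappa>0$, the inequality $\lambda<0$ follows as above. Let $0\le m<1$. Then $M_l-1\le v_l<M_l$, where $M_l=l(l+3)$, and $n_l=(M_l+2)\sqrt{M_l+9/4}\,/3$.

We first bound the high modes. For $l\ge3$,
\begin{eqnarray}
&&n_l\int\frac{d\omega}{2\pi}\frac{\partial_vP_l}{P_l^2}
=\frac{n_l(3m_l^2-1)}{8m_l^3v_l^2}\nonumber\\
&&\quad\le\frac{(M_l+1)(M_l+2)}{8M_l(M_l-1)^2}\le\frac1{8(M_l-5)} .
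\label{tail}
\end{eqnarray}
We have $M_l-5\ge\frac{13}{14}(l-1)(l+4)$, and the sum of $1/[(l-1)(l+4)]$ over $l\ge3$ is $29/100$. The sum of Eq.~(\ref{tail}) over $l\ge3$ is therefore less than $1/25$.

Next we locate $t(m)$ by Eq.~(\ref{gap}). For $l\ge1$, $\gamma_l$ decreases with $v_l$, and so it is bounded by its values at the ends of the range. At $t=3$, we have $W_0\le2$ and $E_0\le1+\sqrt3$. This gives $\gamma_0>-0.042$, while $\gamma_1>0.030$, $\gamma_2>0.014$, and all other $\gamma_l$ are positive. At $t=36$, we have $W_0\ge6$ and $E_0\ge\sqrt{14}$. This gives $\gamma_0<-0.11$, while $\gamma_1<0$, $\gamma_2<0.01$, and $\sum_{l\ge3}\gamma_l<|s|/25\le0.09$. Hence
\begin{equation}
3<t(m)<36 .
\label{trange}
\end{equation}

Put $\beta=2m(1-m)$, so that $0\le\beta\le1/2$. Equations~(\ref{main2}) and (\ref{kappa}) give $-\lambda=J-1+\beta\partial_vJ-t\partial_tJ$, where the last term is zero. In terms of modes,
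\begin{eqnarray}
-2\lambda&=&E_0-2-t\partial_tE_0+\beta\partial_vE_0+\sum_{l\ge1}n_lT_l,\nonumber\\
T_l&=&\int\frac{d\omega}{2\pi}\Bigl[-\ln(1-\zeta)-\zeta-\beta\zeta\frac{\partial_vP_l}{P_l}\Bigr],
\end{eqnarray}
with $\zeta=t/(P_l+t)$. The inequalities $-\ln(1-\zeta)-\zeta\ge\zeta^2/2$ and $(\partial_vP_l)^2\le4P_l$ give $T_l\ge-\beta^2/(2m_lv_l)$. Thus $5T_1+14T_2\ge-2\beta^2/3$. By Eq.~(\ref{tail}), the other modes contribute at least $-\beta t/25$. We obtain
\begin{equation}
-2\lambda\ge E_0-2-\frac{t-2\beta Y}{2E_0W_0}-\frac{2\beta^2}3-\frac{\beta t}{25}.
\end{equation}

The right-hand side is concave in $\beta$, and it suffices to check the two end points. At $\beta=0$ it is positive, because $E_0$ is strictly concave in $t$ and equals 2 at $t=0$. At $\beta=1/2$ we use $t=Y(W_0-v)$ and $-1\le v<0$. These give $t-Y\le YW_0$ and $Y^2\le t\le Y(Y+2)$. The right-hand side is then at least
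\begin{equation}
\frac{3E_0}4+\frac1{E_0}-\frac{13}6-\frac{E_0^2(E_0^2-4)}{200},
\end{equation}
and Eq.~(\ref{trange}) implies $\sqrt6<E_0<4$. This function is concave on that interval, and it exceeds $0.018$ and $0.12$ at the two ends. Hence $\lambda<0$.

It remains to see where the branch ends. At $m=0$,
$$
2\partial_vJ=\frac{W_0-1}{W_0\sqrt{2(1+W_0)}}+\sum_{l\ge1}n_l\,\partial_v(E_l-2m_l).
$$
The first term is below $1/4$ for $W_0\ge2$. Each term of the sum is negative and decreases with $t$. Already at $t=3$, the terms $l=1,2$ are below $-0.23$ and $-0.05$. Thus $\partial_vJ<0$ at $m=0$. By Eq.~(\ref{kappa}), $\kappa(m)$ increases from $1/2$ at $m=0$, whereas it vanishes at $m=\nu_0$. The branch that starts at $\kappa=0$ must therefore end at a turning point with $m>0$. We conclude that in five dimensions the resummed eigenvalue is negative for every $\kappa>0$ on its real branch.

\section{Resummation near six dimensions for any $N$}
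\label{six}

\subsection{Saddle point}

For $d=6-\bar\epsilon$, the coupling is weak and $N$ need not be large. We use the soft-spin equation $(-\nabla^2+r_0+g\phi^2)\phi=h+j$ at the fixed point $g=32\pi^3\bar\epsilon/(N+8)$. The response satisfies $(-\nabla^2+V)\xi={\bf e}f$, with
\begin{equation}
V=gQ,\qquad Q^{ab}=\phi^2\delta^{ab}+2\phi^a\phi^b-({\rm mean}).
\end{equation}
We impose this relation by the factor $\exp\frac12\int{\rm tr}\,\rho\,(V/g-Q)$, with a matrix field $\rho$.

At the symmetric saddle point, ${\bf e}$ is an eigenvector of $V$ with the eigenvalue $s/r^2$. The derivative of $\ln|\xi(0)|$ with respect to $V^{ab}$ is then proportional to $e^ae^b$, and so $\rho^{ab}=e^ae^b\,t/r^4$. The component of $\phi$ along ${\bf e}$ feels the amplitude $3t$, and the other $N-1$ components feel $t$. To leading order in $g$, the average over $\phi$ is Gaussian. Let $F_6(t)$ denote Eq.~(\ref{F}) at $d=6$ and $s=0$. Since the unit sphere has the area $\pi^3$, the eigenvalue is the stationary value of
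\begin{eqnarray}
\Lambda_p&=&d-4+2p(1-m)+\frac{(N+8)(m^2-\nu_0^2)\,t}{64\,\bar\epsilon}\nonumber\\
&&-(N-1)F_6(t)-F_6(3t).
\label{sixaction}
\end{eqnarray}
For large $N$ this agrees with Eq.~(\ref{main2}), because the sum (\ref{F}) has the pole $-st/(64\bar\epsilon)$.

\subsection{Fixed $p\bar\epsilon$}

In this regime $V={\rm O}(\bar\epsilon)$, and $2p\ln|\xi(0)|$ is linear in $V$ up to ${\rm O}(\bar\epsilon)$. The integral over $V$ simply fixes $t=32p\bar\epsilon/(N+8)$. We obtain
\begin{equation}
\Lambda_p=(d-4)(1-p)-(N-1)F_6(t)-F_6(3t)+{\rm O}(\bar\epsilon).
\label{fixedpe}
\end{equation}
To expand $F_6$, we use $n_l=\nu^2(\nu^2-1)/12$ with $\nu=l+2$, and
\begin{eqnarray}
\sum_ln_l\!\int\!\frac{d\omega}{2\pi P_l^2}&=&\sum_l\frac{n_l(5\nu^2-1)}{32\,c_l^3}=\frac1{256},\nonumber\\
\sum_ln_l\!\int\!\frac{d\omega}{2\pi P_l^3}&=&\sum_l\frac{3n_l(21\nu^4-6\nu^2+1)}{512\,c_l^5}=\frac1{4096}.\nonumber
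\end{eqnarray}
The sums are done by partial fractions. They give $F_6=-t^2/1024+t^3/24576+\cdots$, and
\begin{equation}
\Lambda_p=(d-4)(1-p)+\frac{p^2\bar\epsilon^{\,2}}{N+8}
-\frac{4(N+26)p^3\bar\epsilon^{\,3}}{3(N+8)^3}+\cdots .
\end{equation}
The quadratic term reproduces that of Eq.~(\ref{known3}) for every $N$. The cubic term is the leading part of the three-loop correction. Thus the expansion parameter is $p\bar\epsilon$, and the zero of the two-loop formula lies far outside its range of validity.

For large $t$, the sum over $l$ becomes an integral. With $q^2=l^2+\omega^2$,
\begin{eqnarray}
F_6(t)&\simeq&\frac1{128}\int_0^\infty\!q^5dq\Bigl[\ln\Bigl(1+\frac t{q^4}\Bigr)-\frac t{q^4}\Bigr]\nonumber\\
&=&-\frac{\pi}{768}\,t^{3/2}.
\label{larget}
\end{eqnarray}
The anomalous part of $\Lambda_p$ then grows only as $(p\bar\epsilon)^{3/2}$. It competes with the classical part when $p\sim\bar\epsilon^{\,-3}$.

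\subsection{Fixed $p\bar\epsilon^{\,3}$}

We insert Eq.~(\ref{larget}) into Eq.~(\ref{sixaction}). The equation for $t$ gives
\begin{equation}
\sqrt t=\frac{8(N+8)|s|}{\pi\bar\epsilon\,(N-1+3\sqrt3)},\qquad |s|=4-m^2 .
\label{sqrtt}
\end{equation}
What remains is the stationary value of $2p(1-m)-A|s|^3/3$, where
\begin{equation}
A=\frac{(N+8)^3}{\pi^2\bar\epsilon^{\,3}(N-1+3\sqrt3)^2}.
\end{equation}
For the Ising model, $A=27/(\pi^2\bar\epsilon^{\,3})$. The result is
\begin{eqnarray}
p&=&A\,m(4-m^2)^2,\nonumber\\
\Lambda_p&=&-\frac{5m^2-6m+4}{3m}\,p .
\label{main3}
\end{eqnarray}
As $m$ decreases from 2 to $2/\sqrt5$, $p$ increases from zero to the branch point
\begin{equation}
p_c=\frac{512}{25\sqrt5}\,A .
\end{equation}

Let us check the stability of this saddle point. The integral (\ref{larget}) is dominated by $q\sim t^{1/4}\gg1$. For slower variations of $s(\tau,\Omega)$, the cost $A|s|^3/3$ is therefore local. Consider a variation $\delta s$ with frequency $\omega$ and angular momentum $l$. Second-order perturbation theory for $Ku=0$ shifts the growth exponent of $u$ by $-X\langle\delta s^2\rangle/(2m)$, where
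\begin{equation}
X={\rm Re}\,\frac1{l(l+4)+\omega^2-2im\omega}.
\end{equation}
With $p=Ams^2$, the second variation of the exponent is
\begin{equation}
-A|s|\,\bigl(1-|s|X\bigr)\langle\delta s^2\rangle .
\label{second}
\end{equation}
For $l\ge1$, we have $|s|X<4/5$. For $l=0$, we have $X=1/(\omega^2+4m^2)$, and $|s|X<1$ for all $\omega$ if and only if $5m^2>4$. The saddle point is thus a local maximum precisely for $p<p_c$. A nonuniform direction of $\xi$ does not increase the weight, since it adds a positive gradient term to the potential for $|\xi|$.

We can also estimate the neglected terms. They are the self-interaction of $\phi$, its mass shift of order $s$, and the fluctuations of $V$. By Eq.~(\ref{second}), the last of these enter through $sX\sim s/q^2$. At $q\sim t^{1/4}$, all three are smaller than the retained terms by $g$ or $s/\sqrt t$, up to logarithms. Both ratios are ${\rm O}(\bar\epsilon)$ by Eq.~(\ref{sqrtt}). This estimate holds throughout $\bar\epsilon^{\,-1}\ll p<p_c$ away from the branch point, and Eq.~(\ref{main3}) matches Eq.~(\ref{fixedpe}) at the lower end.

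Since $5m+4/m\ge4\sqrt5$, Eq.~(\ref{main3}) gives
\begin{equation}
\frac{\Lambda_p}p\le-\frac{4\sqrt5-6}3<-0.98
\end{equation}
for $1\ll p<p_c$, at leading order in $\bar\epsilon$. For $p\sim\bar\epsilon^{\,-2}$, the ratio tends to its classical value $-2$. Therefore, these operators are strongly irrelevant for every $N$, and $\Lambda_p$ has no zero at that scale.

\section{Discussions}
\label{disc}

We have calculated the eigenvalues of the random anisotropies at the dimensional-reduction fixed point from the moments of the local response. The formula of Ref.~\onlinecite{SMI} consists of the first two orders in $\epsilon$ of Eq.~(\ref{main1}), which holds for all $4<d<6$. The irrelevance of these perturbations at large $N$ extends to all ranks with $p/N<1/2$. The bound (\ref{bound}) shows the origin of this value. A region that amplifies the response by a factor $u$ also amplifies all $N$ components of the random field. The fixed spin length then costs a probability of order $u^{-N}$, which outweighs the gain $u^{2p}$ when $2p<N$.

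At larger $p$, the behavior depends on the dimension. Near four dimensions, the one-loop value $N/2$ of the subcusp exponent receives no correction proportional to $N$. In five dimensions at large $N$, and near six dimensions at any $N$, the eigenvalue reaches a branch point while it is still negative. Neither the relevant operators at $p\sim\bar\epsilon^{\,-2}$ of Ref.~\onlinecite{Fe} nor the subcusp of that order in Ref.~\onlinecite{TT3} survives the resummation. In this range of $p$, the irrelevance expected in Refs.~\onlinecite{KRT} and \onlinecite{Ry} follows without an appeal to level repulsion. Equations~(\ref{main1}), (\ref{threeloop}), and (\ref{main3}) can also serve as tests of truncated renormalization groups.

The limits of the calculation should be kept in mind. For $\kappa>1/2$, the weight in Eq.~(\ref{int}) is unbounded near configurations in which $K$ has a zero mode. There, as in Sec.~\ref{six}, the saddle point sums the perturbative series but is at most a local maximum. Beyond the branch point it becomes complex, as it does for operators of large charge in the pure model above four dimensions,\cite{GH} and we make no claim about that range. In particular, we have not extended to general $d$ the analysis at $z=-1$ by which Ref.~\onlinecite{SMI} excludes the modes with $p>N/2$. Configurations with a zero mode are those near which the ground state can jump, and their effect is invisible at every order of our expansions. Finally, an expansion in $1/N$ cannot locate the value of $N$ at which the fixed point disappears.\cite{TTB}

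\end{document}
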